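\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teorema}{Theorem}[section]
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{propos}[teorema]{Proposition}
\newtheorem{corol}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}[teorema]{Definition}
\newtheorem{assumption}[teorema]{Assumption}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\CP{{\mathbb{CP}}}
\def\cU{{\mathcal U}}
\def\sfera{{\mathbb S}}
\def\Sym{{\mathfrak S}}
\renewcommand{\Re}{\mathsf{Re}\,}
\renewcommand{\Im}{\mathsf{Im}\,}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}

\title{Branching and monodromy of slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
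\subjclass[2020]{Primary 30G35, 57M12; secondary 58K10, 30C25, 31B05}
\keywords{Slice regular functions, branched coverings, monodromy, quaternionic polynomials, entire functions}

\begin{document}
\begin{abstract}
We determine how quaternionic slice regular functions ramify. Our main result is that a quaternionic polynomial, or rational function, of degree $d$ always has the full symmetric group $\Sym_d$ as its monodromy group, unless it factors through a slice preserving function of degree at least two. For $d\geq2$, such a function is moreover determined by its critical values, up to a real M\"obius change of variable. Locally, only two behaviours are possible: the model $z\mapsto z^m$, or full symmetric monodromy. In the last part we classify the locally injective entire slice regular functions. They are all covering maps: either affine bijections, or $\star$-exponentials covering the complement of a plane.
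\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the way in which the sheets of a slice regular function are attached to one another, both near a point and in the large.

\medskip

For holomorphic functions of one variable the local picture is always the same, namely $z\mapsto z^m$, whereas the global one is very flexible. Even among indecomposable polynomials one finds cyclic, dihedral, alternating and sporadic monodromy groups \cite{Mu}. Many inequivalent polynomials share the same critical values. Finally, an entire function without critical points may be the primitive of $e^g$ for any entire $g$, and it is seldom a covering of its image.

\medskip

Much less is known over the quaternions. Eilenberg and Niven \cite{EN} proved that a polynomial of degree $d$ is a self-map of $S^4$ of degree $d$. Gentili, Salamon and Stoppato \cite{GSS} characterized the critical points of a slice regular function and described in detail the double covering $q\mapsto q^2+qi$. Ghiloni and Perotti \cite{GP2} showed that the critical points are exactly the points at which the function is not a local homeomorphism. Altavilla and Mongodi \cite{AM} raised the problem of a geometric description of slice regular functions as mappings, comparable to the complex one. They studied finite slice regular maps as coverings over the complement of their critical values, and computed the monodromy of the $k$-th power of the algebra $\C\otimes\H$, which governs $\star$-roots (see \cite{AM2} for the exponential). To our knowledge, the monodromy of a slice regular function itself has not been determined.

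\medskip

We show that the quaternionic picture is the reverse of the complex one: it is richer locally, and rigid globally. All the flexibility comes from compositions $g\circ\varphi$ with $\varphi$ slice preserving. A rational function which has no such factorization with $\deg\varphi\geq2$ will be called \emph{reduced}. Our main theorem states that
\begin{center}
\emph{every reduced rational function of degree $d$ has monodromy group $\Sym_d$.}
\end{center}
No genericity is assumed. For instance, the polynomial $(q+i)^{\star d}$ is a cyclic covering of the slice $\C_i$, but as a map of $\H$ it permutes its $d$ sheets in all possible ways.

We work with the stem function, viewed as a curve in a quadric of $\CP^5$. This is the twistor transform of \cite{GSS}, and the equation $f(q)=c$ becomes a hyperplane section of the curve, as in \cite{Mo}. For \emph{complex} hyperplanes, symmetric monodromy is the classical uniform position principle (see \cite{Ha} for the method). That principle does not settle our problem, because $c$ may move only in the real sphere $S^4$, and the monodromy of a real family can be much smaller than that of its complexification. To bridge the gap we attach to the sheets harmonic functions, given by residues as in Bateman's formula \cite{Ba}, and use the maximum principle on $S^4$. The idea of detecting a proper subset of sheets through a partial trace is familiar in algebraic geometry; see for example \cite{SVW}.

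\medskip

We now describe the sections in turn.

Section \ref{secprel} fixes the notation and introduces the curve associated with a stem function, together with the family of $2$-spheres that it parametrizes.

\medskip

In Section \ref{secenv} we regard the critical values as an envelope of those spheres. We prove that a surface is enveloped by at most one such family (Lemma \ref{lmm_unique}). It follows that a branch surface of a reduced function either lies on a round sphere, or carries a single transposition (Proposition \ref{prp_strata}).

\medskip

Section \ref{seclocal} deals with the local question, for functions that need not be rational. At a point of local degree $m$, a reduced function either is equivalent to $(t,\sigma)\mapsto(t^m,\sigma)$ on $\C\times\R^2$, or has local monodromy $\Sym_m$. An explicit criterion separates the two cases (Theorem \ref{teo_local}).

\medskip

The main result, Theorem \ref{teo_main}, is proved in Section \ref{secglobal}. We deduce that a reduced rational function of degree at least two is determined by its critical values, up to a real M\"obius change of variable (Corollary \ref{cor_chisini}). This is an analogue of Chisini's problem for algebraic surfaces \cite{Ku}. For a composition $g\circ\varphi$ the monodromy group is a wreath product, provided that the critical values of $\varphi$ avoid a finite set (Corollary \ref{cor_wreath}). In the remaining special positions we identify only its quotient $\Sym_d$.

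\medskip

The last section concerns entire functions. We do not compute their monodromy, but we decide when they ramify. By Theorem \ref{teo_entire}, the only locally injective entire slice regular functions are
$$q\mapsto qa+b\qquad\text{and}\qquad q\mapsto\big(\cos(\lambda q)+\sin(\lambda q)I\big)a+b\;,$$
and each of them is a covering of its image. This may be compared with Zorich's global homeomorphism theorem \cite{Zo}, which does not apply here because no bound on the dilatation is assumed. Functions of the second kind were used by Bisi and Winkelmann \cite{BW} to omit a plane (see \cite{RZ} for the sharp Picard theorem). Our proof rests on a subharmonic function built from the numerical range of the derivative.

\section{Preliminaries on slice regular functions}\label{secprel}

We use the formalism of stem functions of \cite{GP1}. Let $\sfera=\{I\in\H: I^2=-1\}$ and $\C_I=\R+\R I$. The scalar and vector parts of $q\in\H$ are $q_0$ and $q_v$. The imaginary unit $\imath$ of $\C$ is written $\sqrt{-1}$ inside $\C\otimes\H\simeq\C^4$. For $w=a+\sqrt{-1}b$ with $a,b\in\H$, we set $\overline w=a-\sqrt{-1}b$ and $w^c=a^c+\sqrt{-1}b^c$, where $a^c$ is the quaternionic conjugate. We denote by $\langle\cdot,\cdot\rangle$ the complex bilinear extension of the Euclidean product.

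\begin{assumption}
Throughout, $\cU\subseteq\CP^1$ is a connected open set, invariant under conjugation and meeting $\R$, and $\cU^+$ is its intersection with the upper half-plane $\C^+$. The function $F=F_0+\sqrt{-1}F_1$ is nonconstant and meromorphic on $\cU$, with values in $\C\otimes\H$ and $F(\overline z)=\overline{F(z)}$. Away from the poles, it induces the slice regular function
$$f(x+Iy)=F_0(z)+IF_1(z)\;,\qquad z=x+\imath y,\quad I\in\sfera\;.$$
\end{assumption}

We call $f$ \emph{rational} if $\cU=\CP^1$. This includes all the polynomials $\sum q^ka_k$ and their $\star$-quotients. We call $f$ \emph{entire} if $F$ is holomorphic on $\cU=\C$, and \emph{slice preserving} if $F$ is scalar valued. If $\varphi$ is slice preserving, we use the same letter for its stem function, and $f\circ\varphi$ is induced by $F\circ\varphi$.

Write $\sfera_z=x+y\sfera$ and, following \cite{Mo}, $\Phi_q(w)=\langle w-q,w-q\rangle$. Since
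$$\Phi_q(F)=|F_0-q|^2-|F_1|^2+2\imath\langle F_0-q,F_1\rangle\;,$$
we have $\Phi_q(F(z))=0$ if and only if $q\in f(\sfera_z)$. We shall need the following criterion (see \cite[Section 3]{GSS} and \cite[Section 3]{AM}).

\begin{propos}\label{prp_crit}
A nonreal point $p\in\sfera_z$ is critical for $f$ if and only if $z$ is a multiple zero of $\Phi_{f(p)}\circ F$. A real point $x$ is critical if and only if $F'(x)=0$.
\end{propos}

The set of critical values of $f$ is denoted by $C(f)$.

\subsection{The curve of a stem function}

On $\C^6$ consider the bilinear form $x\cdot y=-x_0y_0+x_1y_1+\dots+x_5y_5$. We identify $\H\cup\{\infty\}$ with
$$S^4=\{c\in\R^6:\ c\cdot c=0,\ c_0=1\}\;,\qquad q\mapsto c=\frac{(|q|^2+1,\ 2q,\ |q|^2-1)}{|q|^2+1}\;.$$
The \emph{curve of $f$} is the holomorphic map $[X]:\cU\to\CP^5$ given by
$$X=\lambda\,\big(\langle F,F\rangle+1,\ 2F,\ \langle F,F\rangle-1\big)\;,$$
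where the scalar factor $\lambda$ is chosen, locally, to make $X$ holomorphic and nonvanishing. The curve commutes with conjugation, and
\begin{equation}\label{eq_basic}
X\cdot X=0\;,\qquad X'\cdot X'=4\lambda^2\langle F',F'\rangle\;,\qquad P_c(z):=X(z)\cdot c=\frac{-2\lambda\,\Phi_q(F(z))}{|q|^2+1}\;.
\end{equation}
Thus $S_z=\{c\in S^4: P_c(z)=0\}$ equals $f(\sfera_z)$ when $z$ is finite and is not a pole. We say that $z$ is \emph{degenerate} if $X(z)$ is a multiple of a real vector. All real points are degenerate.

\begin{defin}
The function $f$ is \emph{reduced} if there are at most countably many pairs $z\neq w$ with $[X(z)]=[X(w)]$.
\end{defin}

\begin{rem}\label{rem_luroth}
If $f$ is rational, then by L\"uroth's theorem the four components of $F$ generate a field $\R(\varphi)$. Hence $f=g\circ\varphi$, where $\varphi$ is slice preserving and the curve of $g$ is birational onto its image, so that $g$ is reduced. In particular, $f$ is reduced if and only if it has no such factorization with $\deg\varphi\geq2$. If $f$ is a polynomial, then $g$ and $\varphi$ can be taken to be polynomials.
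\end{rem}

Near any $z_0$ (we use the coordinate $-1/z$ at infinity) we can write
\begin{equation}\label{eq_order}
X(z)=\mu(z)\big(X(z_0)+(z-z_0)^nZ(z)\big)\;,
\end{equation}
with $\mu(z_0)=1$ and $Z(z_0)$ independent of $X(z_0)$. We call $n=n(z_0)\geq1$ the \emph{order} of $z_0$. Away from the poles it is the order of vanishing of $F-F(z_0)$. The points of order at least two form a discrete set.

\begin{lemma}\label{lmm_basic}
The following hold.
\begin{enumerate}
\item If $z$ is not degenerate, then $X(z)\cdot\overline{X(z)}>0$, and $S_z$ is a round $2$-sphere, cut out transversally by $c\mapsto P_c(z)$. For $c\in S_z$ the multiplicity of $z$ as a root of $P_c$ is at least $n(z)$, with equality on a dense open subset of $S_z$.
\item If $z$ is degenerate, then $S_z$ is a single point $c$, and $z$ is a multiple root of $P_c$.
\item The degenerate points form a real analytic set of dimension one. If $f$ is reduced, only countably many of them are nonreal.
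\item Neither $P_c$ nor $X'\cdot X'$ vanishes identically. If $Y$ is the curve of a second function, then $X(z)\cdot Y(w)\not\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vectors $\Re X(z)$ and $\Im X(z)$ are independent, orthogonal and of equal norm, so they span a spacelike plane. Its orthogonal complement is Lorentzian, and $S_z$ is the sphere of null lines in it. If $Z(z_0)$ in \eqref{eq_order} were orthogonal to all of $S_{z_0}$, it would be a combination of $X(z_0)$ and $\overline{X(z_0)}$. As $X\cdot X=0$ gives $Z(z_0)\cdot X(z_0)=0$, it would be a multiple of $X(z_0)$, which is excluded.

(2) Two real null vectors are orthogonal only if they are proportional. Moreover, $X'\cdot X=0$.

(3) The degenerate points are defined by $[X(z)]=[X(\overline z)]$, and a nonconstant holomorphic curve is not real on an open set.

(4) Restrict to real $z$ and $w$, and use (2) and \eqref{eq_basic}.
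\end{proof}

In particular, the set
$$M=\{(z,c):\ z\in\cU^+\text{ not degenerate},\ c\in S_z\}$$
is a $4$-manifold, fibred in $2$-spheres. Away from the poles, the map $x+Iy\mapsto(z,f(x+Iy))$ identifies $M$ with a dense open subset of the domain of $f$, and $f$ becomes the projection $(z,c)\mapsto c$. The sheets of $f$ over $c$ are therefore the roots of $P_c$ in $\cU^+$.

\section{Critical values as envelopes of spheres}\label{secenv}

In this section we describe the two-dimensional part of the set of critical values. Let $B\subset S^4$ be a connected real analytic submanifold with $\dim B\geq2$, and let $c$ denote its position vector. We say that a real analytic function $z:B\to\cU$ is \emph{tangent} if
$$X(z)\cdot c=0\qquad\text{and}\qquad X(z)\cdot dc=0\qquad\text{on }B\;.$$
Differentiating the first equation, we see that a root $z(c)$ of $P_c$ is tangent whenever it is multiple, and also whenever it is constant.

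\begin{lemma}\label{lmm_tangent}
If $z$ is tangent, then $\dim B=2$. On a dense open subset of $B$ the point $z$ is not degenerate and, with $X=X(z)$,
\begin{equation}\label{eq_normal}
\{v\in\C^6:\ v\cdot c=0,\ v\cdot dc=0\}=\Span(c,X,\overline X)\;.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lmm_basic}, the union of the sets $S_z$ with $z$ degenerate has zero $2$-dimensional measure. So $z$ is not degenerate on a dense open subset of $B$. There $c,X,\overline X$ are independent and lie in the left hand side of \eqref{eq_normal}, which has dimension $5-\dim B\leq3$.
\end{proof}

\begin{rem}\label{rem_span}
Since $X\cdot\overline X>0$, the vectors of the space \eqref{eq_normal} that are orthogonal to $X$ form $\Span(c,X)$. Its null vectors form $\Span(c,X)\cup\Span(c,\overline X)$. Finally, the only real vectors in $\Span(c,X)$ are the multiples of $c$.
\end{rem}

The next lemma says that a surface determines the holomorphic family of spheres which envelops it.

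\begin{lemma}\label{lmm_unique}
Let $X$ and $Y$ be the curves of two functions, possibly equal. Suppose that $z$ is tangent for $X$ and $w$ is tangent for $Y$, on the same surface $B$. Then $[Y(w)]=[X(z)]$ or $[Y(\overline w)]=[X(z)]$ holds on a nonempty open subset of $B$.
\end{lemma}
\begin{proof}
We shall repeatedly replace $B$ with a nonempty open subset. The vector $Y(w)$ is null and belongs to \eqref{eq_normal}. After replacing $w$ with $\overline w$ if necessary, we may therefore write $Y(w)=\alpha X(z)+\beta c$. We must exclude that $\beta\neq0$ on an open set.

If this happens, then $\Span(X(z),Y(w))=\Span(c,X(z))$, and by Remark \ref{rem_span} the pair $(z,w)$ determines $c$. So the map $c\mapsto(z,w)$ is injective, and we may assume that it is an immersion. Its image lies in $\{X(z)\cdot Y(w)=0\}$, which is a complex curve by Lemma \ref{lmm_basic}(4). We may then assume that $B$ is mapped diffeomorphically onto a smooth open piece of this curve. This gives a coordinate $t$ on $B$ in which $z$ and $w$ are holomorphic.

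Now write $c=aX(z(t))+bY(w(t))$, with $a,b$ smooth. Differentiation gives
$$\partial c/\partial\overline t\in\Span(X(z),Y(w))=\Span(c,X(z))\;.$$
On the other hand, $\partial c/\partial\overline t$ is orthogonal to $\overline{X(z)}$ by \eqref{eq_normal}. Hence it is a multiple of $c$, and it vanishes because $c_0=1$. As $c$ is real, we get $dc=0$, a contradiction.
\end{proof}

To treat the local and the global problem together, we call $(D,V)$ a \emph{window} in either of the following situations:
\begin{itemize}
\item $f$ is rational, $D=\CP^1$ and $V=S^4$;
\item $D\Subset\cU$ is a disc with real centre or a pair of disjoint conjugate discs, and $V\subset S^4$ is a round ball such that no $P_c$ with $c\in\overline V$ vanishes on $\partial D$.
\end{itemize}
For $c\in V$, the roots of $P_c$ in $D$ are those of a binary form, or of a Weierstrass polynomial, whose coefficients are real analytic in $c$. Let $\Sigma\subset V$ be the real analytic set on which one of these roots is multiple. We fix a locally finite stratification of $\Sigma$ by connected analytic submanifolds, along each of which the number of distinct roots is constant (see \cite{BM}). On a stratum the roots have constant multiplicities and are locally real analytic, since a root of multiplicity $k$ is a simple root of the $(k-1)$-th derivative.

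\begin{propos}\label{prp_strata}
We have $\dim\Sigma\leq2$. If $f$ is reduced, then every two-dimensional stratum $B$ is of one of the following types.
\begin{itemize}
\item \emph{Spherical}: each multiple root $z$ is constant, is not degenerate, and has order at least two. In particular $B\subset S_z$.
\item \emph{Simple}: the only multiple roots are two conjugate nonreal double roots, and they are not constant.
\end{itemize}
\end{propos}
\begin{proof}
The bound on the dimension follows from Lemma \ref{lmm_tangent}. Let $z$ be a multiple root on a connected piece of $B$, and suppose that $z$ is constant or has multiplicity at least three. In both cases, differentiating $X'(z)\cdot c=0$ gives $X'(z)\cdot dc=0$. Since $X'\cdot X=0$, Remark \ref{rem_span} shows that $X'(z)\in\Span(c,X(z))$ on a dense open set. Thus $X'(z)\cdot X'(z)=0$, and $z$ is constant by Lemma \ref{lmm_basic}(4). If $X(z)$ and $X'(z)$ were independent, their span would determine $c$, which is absurd. So $n(z)\geq2$.

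It follows that $B$ is spherical, unless there is a nonconstant multiple root $z$, which is then exactly double and nonreal. In that case, a multiple root different from $z$ and $\overline z$ would produce, by Lemma \ref{lmm_unique}, uncountably many pairs of distinct points with the same image under $[X]$. This is impossible when $f$ is reduced.
\end{proof}

\section{Local models and local monodromy}\label{seclocal}

Let $(D,V)$ be a window. Over the connected set $V\setminus\Sigma$ the roots in $D$ are simple, hence not degenerate. Those lying in $\C^+$ form a finite covering of $V\setminus\Sigma$, whose monodromy group we call the \emph{group of the window}.

We recall three consequences of general position. A closed stratified set of dimension at most two does not disconnect a connected $4$-manifold. The fundamental group of its complement maps onto that of the manifold. The kernel of this map is generated by the \emph{meridians}, that is, the small loops around the two-dimensional strata, joined to the base point by arbitrary paths.

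Fix now $c^0\in S^4$ and a root $z_0$ of $P_{c^0}$, either real or in $\cU^+$. A \emph{small window} at $(z_0,c^0)$ is obtained by centring $D$ at $z_0,\overline{z}_0$ and $V$ at $c^0$. We require that $\overline D$ contain no other root of $P_{c^0}$ and no other point of order at least two, and that $V$ be small. The corresponding covering has $m$ sheets, where the \emph{local degree} $m$ is the multiplicity of the root $z_0$, divided by two if $z_0$ is real. We call these $m$ sheets the \emph{cluster} of $z_0$.

\begin{lemma}\label{lmm_transitive}
If $f$ is reduced, then the group of a small window is transitive.
\end{lemma}
\begin{proof}
We claim that there is a connected open set $O\subset M\cap(D\times V)$ containing all the points of $M$ close to $(z_0,c^0)$. If $z_0$ is not degenerate, take a coordinate ball of $M$ around that point. If $z_0$ is degenerate, then $S_z\to\{c^0\}$ as $z\to z_0$, and we take the part of $M$ lying over a smaller disc centred at $z_0$. This is a sphere bundle over a disc, or half-disc, minus a closed countable set, so it is connected.

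The points of $O$ lying over $\Sigma$ form a closed set, which is a countable union of submanifolds of dimension at most two. Its complement in $O$ is connected, and contains the whole cluster over every $c\notin\Sigma$ close to $c^0$.
\end{proof}

Applying the lemma at a point of a simple stratum, we see that \emph{the meridian of a simple stratum acts as a transposition}. We can now give the quaternionic counterpart of the model $z\mapsto z^m$.

\begin{teorema}\label{teo_local}
Let $f$ be reduced, let $m$ be its local degree at $(z_0,c^0)$, and let $G$ be the group of a small window.
\begin{enumerate}[(a)]
\item If $z_0$ is not degenerate and $m=n(z_0)$, then in suitable real analytic coordinates $f$ is the map $(t,\sigma)\mapsto(t^m,\sigma)$ of $\C\times\R^2$, and $G$ is cyclic of order $m$.
\item In all other cases $G=\Sym_m$. If moreover $m\geq2$, then the window has a simple stratum.
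\end{enumerate}
\end{teorema}
\begin{proof}
Write $n=n(z_0)$ and $S=S_{z_0}$.

In case (a), we have $Z(z_0)\cdot c^0\neq0$ in \eqref{eq_order}. Complete $\zeta=X(z_0)\cdot c$ to coordinates $(\zeta,\sigma)$ near $c^0$, and set $t=(z-z_0)(-Z(z)\cdot c)^{1/n}$. Then $(t,\zeta,\sigma)$ are coordinates on $\cU\times S^4$ near $(z_0,c^0)$, in which $M$ has equation $\zeta=t^n$.

In case (b), let $T$ be the normal subgroup of $G$ generated by the meridians of the simple strata. A transitive group generated by transpositions is the symmetric group, so it is enough to prove that $T$ is transitive. If $z_0$ is degenerate or $n=1$, there are no spherical strata. Then $T=G$, and we conclude by Lemma \ref{lmm_transitive}.

There remains the case in which $S$ is a sphere and $2\leq n<m$. Here $S\cap V\subset\Sigma$, and $S$ contains all the spherical strata. Since $\pi_1(V\setminus S)=\Z$, the group $G/T$ is generated by the permutation $\gamma$ induced by one meridian of $S$. Hence $\gamma$ permutes the orbits of $T$ transitively. By Proposition \ref{prp_strata} and Lemma \ref{lmm_basic}(1), over a generic point of $S\cap V$ exactly $n$ sheets of the cluster meet at $z_0$, while the other $m-n\geq1$ are simple roots. So $\gamma$ fixes a sheet, and therefore an orbit of $T$. It follows that there is only one orbit.
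\end{proof}

\begin{ex}\label{ex_power}
Let $f=(q+i)^{\star k}$ with $k\geq2$. The equality $F(z)=F(w)$ means that $(z\pm\imath)^k=(w\pm\imath)^k$ for both signs. This has finitely many solutions with $z\neq w$, so $f$ is reduced. At the zero $q=-i$ we have $z_0=\imath$, $\Phi_0\circ F=(z^2+1)^k$ and $F'(\imath)\neq0$. Thus $m=k$ and $n=1$, and the local group is $\Sym_k$, although $f$ restricts to the $k$-th power of $q+i$ on $\C_i$.
\end{ex}

\section{Monodromy of polynomials and rational functions}\label{secglobal}

\begin{assumption}
In this section $f$ is rational, $X$ is a vector of coprime real polynomials, and $\Sigma$ refers to the window $(\CP^1,S^4)$.
\end{assumption}

For $c\notin\Sigma$ the roots of $P_c$ are nonreal, so $X$ has even degree $2d$. After removing also the finitely many sets $S_z$ corresponding to the poles, $f$ is a $d$-sheeted covering over the complement of $\Sigma$. We call $d$ the \emph{degree} of $f$; for a polynomial it is the usual one. The monodromy group $\Mon(f)\subseteq\Sym_d$ of this covering is the group of the window. It does not change if we remove any further closed stratified set of dimension at most two.

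We first allow $c$ to be complex. Let $\mathcal C$ be the connected complex manifold of the null vectors $c\in\C^6$ for which $P_c$ has $2d$ distinct finite roots.

\begin{lemma}\label{lmm_double}
If $f$ is reduced, then $\pi_1(\mathcal C)$ acts doubly transitively on the roots of $P_c$.
\end{lemma}
\begin{proof}
We have to show that the set of triples $(z,w,c)$, where $c\in\mathcal C$ and $z\neq w$ are roots of $P_c$, is connected. Being a covering space of $\mathcal C$, it is a complex manifold of pure dimension five.

If $X(z)\cdot X(w)\neq0$, the null vectors orthogonal to $X(z)$ and $X(w)$ form the cone over a smooth quadric surface. The triples with $X(z)\cdot X(w)\neq0$ thus form a Zariski open subset of a bundle with connected base and connected fibres, hence a connected set.

It suffices to check that the other triples form a set of dimension at most four. Their pairs $(z,w)$ lie on a curve. When $X(z)$ and $X(w)$ are independent, $c$ lies in a $4$-dimensional subspace, which cannot consist of null vectors; so $c$ depends on at most three parameters. As $f$ is reduced, only finitely many pairs are left, and for these $c$ depends on at most four parameters.
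\end{proof}

The link between the complex and the real monodromy is provided by residues. Let $\omega\neq0$ be a polynomial of degree at most $2d-2$. On a small ball in $S^4\setminus\Sigma$, number the roots $z_1,\dots,z_{2d}$ of $P_c$ and put
$$u_j(c)=\operatorname*{Res}_{z=z_j}\frac{\omega(z)\,dz}{P_c(z)}=\frac{\omega(z_j)}{P_c'(z_j)}\;.$$
We write $\Delta$ for the Laplacian of the round metric of $S^4$.

\begin{lemma}\label{lmm_residues}
We have $\Delta u_j=2u_j$. If $f$ is reduced and $\sum_{j\in A}u_j\equiv0$ for a nonempty set of indices $A$, then $A=\{1,\dots,2d\}$.
\end{lemma}
\begin{proof}
For a fixed null vector $X$, write $X\cdot c=\ell-X_0$, with $\ell$ linear in $c_1,\dots,c_5$. On $S^4$ we have $\Delta\ell=-4\ell$ and $\langle\nabla\ell,\nabla\ell\rangle=X_0^2-\ell^2$. Therefore
$$\Delta\frac1{\ell-X_0}=\frac{2(X_0^2-\ell^2)}{(\ell-X_0)^3}+\frac{4\ell}{(\ell-X_0)^2}=\frac2{\ell-X_0}\;.$$
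Locally $u_j$ is an integral of such functions over a fixed circle, and the first claim follows.

The functions $u_j$ are homogeneous in $c$, and the real null vectors form a totally real submanifold of maximal dimension. Hence the relation $\sum_{j\in A}u_j=0$ holds on an open subset of $\mathcal C$. By analytic continuation, it holds with $\gamma A$ in place of $A$, for every $\gamma$ in the group of Lemma \ref{lmm_double}. Adding the relations with $1\in\gamma A$ and using double transitivity, we find
$$a\,u_1+b\sum_{j\neq1}u_j=0\;,\qquad a>0\;,\qquad (2d-1)\,b=(|A|-1)\,a\;.$$
The sum of all the $u_j$ vanishes, because $\deg\omega\leq2d-2$. So $(a-b)u_1=0$. If $|A|<2d$, then $b<a$ and $u_1\equiv0$. The root $z_1$ is then a constant zero of $\omega$, and $X(z_1)$ is orthogonal to an open subset of $\mathcal C$. This contradicts $X(z_1)\neq0$.
\end{proof}

We come to the main result.

\begin{teorema}\label{teo_main}
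Let $f$ be a quaternionic polynomial or rational function of degree $d$, which is not of the form $g\circ\varphi$ with $g,\varphi$ rational and $\varphi$ slice preserving of degree at least two. Then
$$\Mon(f)=\Sym_d\;.$$
\end{teorema}
\begin{proof}
By Remark \ref{rem_luroth}, $f$ is reduced. Let $T$ be the subgroup generated by the transpositions belonging to $\Mon(f)$, and call its orbits \emph{blocks}. Since $T$ is normal, the partition of the sheets into blocks is well defined over every point of $S^4\setminus\Sigma$, and is preserved by continuation along paths. We must show that there is only one block.

\emph{Step 1. A cluster of type (b) in Theorem \ref{teo_local} is contained in a block.} We may assume $m\geq2$. The small window $(D,V)$ then has a simple stratum. A generic point of it lies on a two-dimensional stratum of $\Sigma$ with a nonconstant multiple root, and this stratum is simple by Proposition \ref{prp_strata}. Its meridian exchanges two sheets of the cluster and fixes all the other sheets of $f$. The loops in $V\setminus\Sigma$ preserve the cluster and induce $\Sym_m$ on it. Conjugating by them, we find in $\Mon(f)$ all the transpositions of the cluster.

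\emph{Step 2. Choice of $\omega$.} Let
$$\omega(z)=\prod_{a\in\C}(z-a)^{n(a)-1}\;,$$
which is a real polynomial. By \eqref{eq_order} and $X\cdot X=0$, the polynomial $X'\cdot X'\not\equiv0$ is divisible by $\omega^2$. Writing $X(z)=z^{2d}\widetilde X(1/z)$, we get
$$(X'\cdot X')(z)=z^{4d-4}(\widetilde X'\cdot\widetilde X')(1/z)\;.$$
Hence $\deg\omega\leq2d-2$, and Lemma \ref{lmm_residues} applies. For a block $A$, let $u_A$ be the sum of the residues $u_j$ at the roots in $A$ and at their conjugates. Then $u_A$ is real and $\Delta u_A=2u_A$. The function
$$v=\sum_{A}u_A^2$$
is single valued on $S^4\setminus\Sigma$, and satisfies $\Delta v\geq4v$.

\emph{Step 3. The function $v$ is bounded.} By compactness it is enough to work near a point $c^0\in\Sigma$. There the sheets split into clusters, and we estimate the contribution of each of them to $u_A$.

By Step 1, a cluster of type (b) contributes either nothing, or
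$$\frac1{2\pi\imath}\int_{\partial D}\frac{\omega(z)\,dz}{P_c(z)}\;,$$
which is continuous at $c^0$. This includes the case $z_0=\infty$, as the integrand has no pole at infinity for $c\notin\Sigma$.

A cluster of type (a) may be divided among several blocks. However, by \eqref{eq_order}, at each of its roots we have
$$P_c'(z)=\mu(z)(z-z_0)^{n-1}\big(n\,Z(z)\cdot c+(z-z_0)\,Z'(z)\cdot c\big)\;.$$
The last factor tends to $n\,Z(z_0)\cdot c^0\neq0$ as $c\to c^0$. Since $(z-z_0)^{n-1}$ divides $\omega$, every single residue of the cluster is bounded.

\emph{Step 4. Conclusion.} The closed set $\Sigma$ is a finite union of submanifolds of codimension at least two. It is therefore polar, and removable for bounded subharmonic functions. So $v$ extends to a subharmonic function on the compact manifold $S^4$, and it is constant. From $\Delta v\geq4v$ we obtain $v=0$, that is, $u_A\equiv0$ for every block. By Lemma \ref{lmm_residues}, a block and its conjugate contain all the $2d$ roots. Thus $T$ is transitive, and $T=\Sym_d$.
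\end{proof}

\begin{rem}
In particular, the covering defined by a reduced rational function has no intermediate coverings, has no nontrivial automorphisms for $d\geq3$, and is not solvable for $d\geq5$. The theorem applies to every polynomial of prime degree which is not of the form $\varphi(q)a+b$, with $\varphi$ a real polynomial. Its hypothesis is necessary: if $f=g\circ\varphi$ with $\deg g,\deg\varphi\geq2$, then $\Mon(f)$ is imprimitive, and the slice preserving function $q^d$ has trivial monodromy.
\end{rem}

Our first consequence has no counterpart for complex polynomials.

\begin{corol}\label{cor_chisini}
Let $f$ and $g$ be reduced rational functions, with $\deg f\geq2$. If $C(f)=C(g)$, then $g=f\circ\varphi$ for a M\"obius transformation $\varphi$ with real coefficients.
\end{corol}
\begin{proof}
We first check that $f$ has a simple stratum. If it had none, then by Theorem \ref{teo_local} and the argument of Step 1 every cluster of type (b) would consist of one sheet. Steps 2--4 could then be repeated with the single sheets as blocks, and would give $\deg f=1$.

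By Proposition \ref{prp_crit}, an open piece $B$ of a simple stratum is contained in $C(f)=C(g)$. Let $Y$ be the curve of $g$. After shrinking $B$, we have on it a nonconstant multiple root for $X$ and a multiple root for $Y$, both real analytic. By Lemma \ref{lmm_unique}, the irreducible curves $[X](\CP^1)$ and $[Y](\CP^1)$ have infinitely many common points, so they coincide. Both parametrizations are birational, hence $[Y]=[X]\circ\varphi$ for a unique automorphism $\varphi$ of $\CP^1$. By uniqueness, $\varphi$ commutes with conjugation.
\end{proof}

We turn to an arbitrary rational function, written as $f=g\circ\varphi$ with $g$ reduced of degree $d$ and $\varphi$ slice preserving. Let $G^+$ be the monodromy group of the complex rational function $\varphi$ over the half-plane $\C^+$. Here $X$, $n$, $S_z$ and $M$ refer to $g$. Let $E$ be the finite set of the points $a$ such that $n(a)\geq2$, or $[X(a)]=[X(w)]$ for some $w\neq a$.

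\begin{corol}\label{cor_wreath}
The group $\Mon(f)$ is a subgroup of the wreath product $G^+\wr\Sym_d$ which maps onto $\Sym_d$. If no nonreal critical value of $\varphi$ belongs to $E$, then $\Mon(f)=G^+\wr\Sym_d$.
\end{corol}
\begin{proof}
If $z_1,\dots,z_d\in\C^+$ are the sheets of $g$ over $c$, then those of $f$ correspond to the points of $\varphi^{-1}(z_1),\dots,\varphi^{-1}(z_d)$. Together with Theorem \ref{teo_main}, this proves the first assertion.

Let $a\in\C^+\setminus E$ be a critical value of $\varphi$. Then $S_a$ is a sphere, and over its generic point $a$ is a simple root. By Lemma \ref{lmm_unique}, no other root in $\C^+$ is there multiple, or equal to a critical value of $\varphi$. A meridian of $S_a$ thus acts on one fibre $\varphi^{-1}(z_j)$ as a loop around $a$, and trivially on the others. After a conjugation we may take $j=1$.

The loops which bring $z_1$ back to itself induce the whole of $G^+$ on $\varphi^{-1}(z_1)$. Indeed, they are the loops in the complement of a two-dimensional subset of $M$, and $M$ is a sphere bundle over $\C^+$ minus a finite set. As $G^+$ is normally generated by the loops around the critical values, $\Mon(f)$ contains the first factor of $(G^+)^d$. By conjugation it contains all of them.
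\end{proof}

\section{Entire functions as covering maps}\label{secentire}

We finally determine the entire functions which do not ramify. In this section $f$ is not assumed to be reduced.

We identify $\C\otimes\H$ with the algebra of $2\times2$ complex matrices, in such a way that the unit quaternions form $SU(2)$. Then $w^c$ is the adjugate of $w$, the element $\overline w^{\,c}$ is the adjoint $w^*$, and $2\langle v,w\rangle=\tr(vw^c)$. The Hermitian matrices are the elements with real scalar part and with vector part in $\sqrt{-1}\,\R^3$. The orthogonal projections of rank one are the elements $e_I=\frac12(1-\sqrt{-1}I)$, with $I\in\sfera$. Put
$$A(z)=F'(z)F_1(z)^c\;.$$
If $q=f(x+Iy)$, then $F(z)-q=(\sqrt{-1}-I)F_1(z)$, and so
$$(\Phi_q\circ F)'(z)=2\imath\tr\big(A(z)e_I\big)\;.$$
By Proposition \ref{prp_crit}, the sphere $\sfera_z$ contains a critical point if and only if $0$ belongs to the numerical range $\{sA(z)s^*:\ s\in\C^2,\ |s|=1\}$, where $s$ is a row vector. By the Toeplitz--Hausdorff theorem, this set is compact and convex.

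\begin{defin}
If $z\in\cU^+$ is not a pole and $\sfera_z$ contains no critical point, we denote by $\vartheta(z)\in[0,\pi)$ the angle under which the numerical range of $A(z)$ is seen from the origin.
\end{defin}

\begin{lemma}\label{lmm_subharmonic}
The function $\vartheta$ is subharmonic.
\end{lemma}
\begin{proof}
Locally the numerical ranges lie in a fixed open half-plane bounded by a line through $0$, on which we choose a branch of the argument. Then $\vartheta=\psi^+-\psi^-$, where $\psi^+(z)$ and $\psi^-(z)$ are the maximum and the minimum of $\arg sA(z)s^*$. Both are continuous. To see that $\psi^+$ is subharmonic, it suffices to find, for each $z_0$, a smooth function which touches $\psi^+$ from below at $z_0$ and has nonnegative Laplacian there \cite{Ca}.

Replacing $F$ with $uFv$, where $u,v\in\H\setminus\{0\}$ and $|u|=1$, changes $A$ into $|v|^2uAu^{-1}$ and leaves $\psi^\pm$ unchanged. So we may assume that $F_1(z_0)=1$, and that the maximum at $z_0$ is attained at $s=(1,0)$. Let $B=A(z_0)=F'(z_0)$ and $t=z-z_0$. Set
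$$s(t)=(1,\nu t)\;,\qquad 2\imath\,\overline\nu=\overline{B_{12}}\;.$$
Since $2\imath F_1^c=F^c-F^*$, we can write
$$H:=2\imath\,sAs^*=\rho\,\kappa\;,\qquad \rho=sF'\;,\qquad \kappa=(F^c-F^*)s^*\;,$$
where the row $\rho$ is holomorphic. Let $\epsilon_1,\epsilon_2$ be the standard columns and $\mu=-\overline{B_{11}}/(2\imath)$. At $t=0$ we have
$$\kappa=2\imath\epsilon_1\;,\qquad \kappa_t=B^c\epsilon_1\;,\qquad \kappa_{\overline t}=-B^*\epsilon_1+2\imath\overline\nu\epsilon_2=\mu\kappa\;,\qquad \kappa_{t\overline t}=\overline\nu B^c\epsilon_2\;.$$
As $\rho(0)$ is the first row of $B$ and $BB^c=\det B$, we get
$$H=2\imath B_{11}\;,\qquad H_t=\rho_t\kappa+\det B\;,\qquad H_{\overline t}=\mu H\;,\qquad H_{t\overline t}=\mu\rho_t\kappa\;.$$
Let $C=e^{-\imath\psi^+(z_0)}B$, so that $C_{11}>0$. Then, at $t=0$,
$$(\log H)_{t\overline t}=-\frac{\mu\det B}{H}=-\frac{\overline{B_{11}}\det B}{4B_{11}}=-\frac14\det C\;.$$
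The numerical range of $C$ lies in the closed lower half-plane. The Hermitian matrix $(C-C^*)/(2\imath)$ is therefore negative semidefinite, and its first diagonal entry vanishes. Hence $C_{21}=\overline{C_{12}}$ and $\Im C_{22}\leq0$. It follows that
$$(\arg H)_{t\overline t}=-\tfrac14\,C_{11}\,\Im C_{22}\geq0\;,$$
and $\arg sAs^*=\arg H-\pi/2$ is the required function. At a minimum the same computation gives the opposite sign, so $\psi^-$ is superharmonic.
\end{proof}

Since $\vartheta$ is bounded by $\pi$, the lemma leaves very little room for entire functions.

\begin{teorema}\label{teo_entire}
Let $f:\H\to\H$ be a nonconstant slice regular function. The following are equivalent.
\begin{enumerate}
\item $f$ is a covering map onto its image.
\item $f$ is locally injective.
\item The critical points of $f$ lie on at most countably many of the sets $\sfera_z$.
\item There are $a,b\in\H$ with $a\neq0$ such that either $f(q)=qa+b$, or
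$$f(q)=\big(\cos(\lambda q)+\sin(\lambda q)I\big)a+b$$
for some $\lambda>0$ and $I\in\sfera$.
\end{enumerate}
In the last case, $f$ is the universal covering of the complement of the plane $\C_I^\perp a+b$.
\end{teorema}
\begin{proof}
Clearly (1) implies (2). A locally injective $f$ is a local homeomorphism by invariance of domain, so it has no critical points by the result of \cite{GP2} recalled in the introduction. Thus (2) implies (3).

Assume (3). The set $E$ of the points $z$ such that $\sfera_z$ contains a critical point is closed and countable. The function $\vartheta$ is bounded and subharmonic on $\C^+\setminus E$. As $z\to x\in\R\setminus E$, we have $A(z)/\Im z\to|F'(x)|^2>0$, and so $\vartheta(z)\to0$. A countable set of boundary points is negligible in the maximum principle for bounded subharmonic functions \cite[Theorem 3.6.9]{Ra}. Therefore $\vartheta\equiv0$, and $A(z)$ is a complex multiple of a Hermitian matrix.

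We read this condition near an interval of $\R\setminus E$. For $x$ in that interval, let $p=F''F'^{-1}$ and $r=F'''F'^{-1}$, which are quaternions. Taylor's formula at $x$ gives
$$y\,F'(x+\imath y)F_1(x+\imath y)^{-1}=1+\sqrt{-1}\,yp-\tfrac13y^2r+O(y^3)\;.$$
The left hand side is a positive multiple of $A$, so it becomes Hermitian when divided by its scalar part. The vector part of the quotient is
$$\sqrt{-1}\,yp_v+y^2\big(p_0p_v-\tfrac13r_v\big)+O(y^3)\;,$$
whence $r_v=3p_0p_v$. Since $p'=r-p^2$, this means that $p_v'=p_0p_v$. Also $|F'|'=p_0|F'|$, so $k=p_v/|F'|$ is constant. If $\sigma$ is the arc length of the curve $x\mapsto F(x)$, its unit tangent $\tau=F'/|F'|$ satisfies $d\tau/d\sigma=k\tau$. Hence, on the interval,
$$F=\sigma a+b\quad\text{if }k=0\;,\qquad F=e^{k\sigma}a+b\quad\text{if }k\neq0\;.$$

In the first case, the identity principle gives $F=\varphi a+b$, with $\varphi$ entire and real on $\R$. In the second, let $I=k/|k|$. Then $(F-b)a^{-1}=\alpha+\beta I$, where $\alpha,\beta$ are entire, real on $\R$, and satisfy $\alpha^2+\beta^2=1$. So $\alpha=\cos\varphi$ and $\beta=\sin\varphi$, again with $\varphi$ entire and real on $\R$.

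In both cases $F_1$ vanishes wherever $\varphi$ is real, so that $\varphi^{-1}(\R)\cap\C^+\subset E$. Since $\varphi$ is open, this set is empty or uncountable, and hence it is empty. So $\Im\varphi$ has constant sign on $\C^+$. The Taylor coefficients of $\varphi$ satisfy
$$\varphi_jR^j=\frac2\pi\int_0^\pi\Im\varphi(Re^{\imath\theta})\sin j\theta\,d\theta\;,$$
and $|\sin j\theta|\leq j\sin\theta$ gives $|\varphi_j|R^j\leq j|\varphi_1|R$ for every $R$. Thus $\varphi$ is affine. Its constant term can be absorbed in $a$ or $b$, and the sign of its slope in $a$ or $I$. This proves (4).

Finally, assume (4). We need only consider the second function, with $\lambda=a=1$ and $b=0$. Then
$$f(x+Jy)=(\cosh y+\sinh y\,JI)\,e^{Ix}=(h+w)\,e^{Ix}\;,$$
where, writing $\sinh y\,J=\xi=\xi_1I+\xi^\perp$ with $\xi^\perp\in\C_I^\perp$,
$$h=\sqrt{1+|\xi|^2}-\xi_1\;,\qquad w=\xi^\perp I\;.$$
For fixed $\xi^\perp$, the function $h$ decreases from $+\infty$ to $0$, with nonzero derivative. So $x+Jy\mapsto(x,h,w)$ is a diffeomorphism of $\H$ onto $\R\times(0,\infty)\times\C_I^\perp$. In these coordinates $f=he^{Ix}+we^{Ix}$, which is the universal covering of $(\C_I\setminus\{0\})\times\C_I^\perp=\H\setminus\C_I^\perp$.
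\end{proof}

\begin{ex}
For $v\in\H\setminus\{0\}$, consider the $\star$-exponential $\sum_k q^kv^k/k!$. It restricts to a universal covering of the punctured plane on any slice containing $v$. By Theorem \ref{teo_entire}, it is locally injective on $\H$ only when $v$ is purely imaginary: otherwise it grows exponentially along $\R$, which no function in (4) does.
\end{ex}

\end{document}
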